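\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\esup{\operatornamewithlimits{ess\,sup}}
\def\Ces{\operatorname{Ces}}
\allowdisplaybreaks

\begin{document}

\title[Weighted inequalities involving two Hardy operators]{Weighted inequalities involving two Hardy operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gogatishvili and \"Unver that describes, for $0<r\le1$ and $0<p,q<\infty$, the best constant in
\[
\bigg(\int_a^b\bigg(\int_a^t f^rv\bigg)^{\frac qr}u(t)\,dt\bigg)^{\frac1q}\le C\bigg(\int_a^b\bigg(\int_a^t f\bigg)^pw(t)\,dt\bigg)^{\frac1p},\qquad f\ge0 .
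\]
The case-by-case anti-discretization in the original proof is replaced by one test of the inequality on overlapping intervals and the summation of a geometric series. The only outside tool is H\"older's inequality with its converse.
\end{abstract}

\maketitle

\section{Introduction}

Fix $0\le a<b\le\infty$ and write $\mathcal M^+$ for the class of measurable functions $f\colon(a,b)\to[0,\infty]$. A \emph{weight} is a member of $\mathcal M^+$ that is positive and finite almost everywhere. Two weights $u,v$ and two exponents $0<p,q<\infty$ determine the \emph{weighted Ces\`aro function space} $\Ces_{p,q}(u,v)$ through the functional
\[
\|f\|_{\Ces_{p,q}(u,v)}=\bigg(\int_a^b\bigg(\int_a^t|f|^pv^p\bigg)^{\frac qp}u(t)^q\,dt\bigg)^{\frac1q}.
\]
Accounts of these spaces can be found in \cite{AM,GU24}.

This paper is about the embedding $\Ces_{p_1,q_1}(u_1,v_1)\hookrightarrow\Ces_{p_2,q_2}(u_2,v_2)$. With $|fv_1|^{p_1}$ as the new unknown, it becomes
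\begin{equation}\label{main}
\bigg(\int_a^b\bigg(\int_a^t f^rv\bigg)^{\frac qr}u(t)\,dt\bigg)^{\frac1q}\le C\bigg(\int_a^b\bigg(\int_a^t f\bigg)^pw(t)\,dt\bigg)^{\frac1p},\qquad f\in\mathcal M^+,
\end{equation}
where $(r,q,p)=(p_2,q_2,q_1)/p_1$, $u=u_2^{q_2}$, $v=(v_2/v_1)^{p_2}$ and $w=u_1^{q_1}$. Only $r\le1$ is of interest, see \cite[Lemma~1]{Un}.

Embeddings of Copson spaces into Ces\`aro spaces were treated in \cite{CGMP,GMU,GPU}. For \eqref{main}, \"Unver \cite{Un} used duality, which requires $r\le q$. Gogatishvili and \"Unver announced the complete answer in \cite{GU24} and proved it in \cite{GU}. It has since been applied to local Morrey-type spaces in \cite{GSU}. We know of no other proof that covers all parameters.

The proof in \cite{GU} has two stages. First, \eqref{main} is discretized, and known criteria for discrete and continuous Hardy inequalities give discrete conditions. Then, in seven cases, the continuous conditions are compared with the discrete ones. This second stage, the anti-discretization, takes up more than half of that paper. It uses estimates for regular kernels, repeated integration and summation by parts, and an inequality of Heinig and Stepanov. Most of the work goes into cutting integrals over long intervals into pieces that belong to single blocks of the discretization.

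We show that this cutting can be left out. An interval made of $m$ blocks enters the difficult continuous conditions with a factor $2^{-m}$ (Lemma~\ref{L:average}). Such intervals overlap at most $m$ times, so \eqref{main} can be tested on all of them at once at the cost of a power of $m$ (Theorem~\ref{T:discrete}). Summing over $m$ proves that the conditions are necessary. The argument does not depend on the position of $q$ relative to $1$, or of $p$ relative to $r$. The Hardy inequalities that we need come from one short lemma, which we also prove.

Several ingredients are borrowed. The splitting of \eqref{main} into a discrete Hardy inequality and local inequalities is that of \cite[Lemma~4.4]{GU}, and Lemma~\ref{L:K} corresponds to \cite[Lemmas~4.6 and~4.8]{GU}. The observation that almost extremal points form a new discretizing sequence is used in \cite{GU} for one term of the constant $C_6$; here it is built into Lemma~\ref{L:average}. The facts in Section~\ref{S:back} are known in substance, and sources are given there.

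The paper is arranged as follows. Section~\ref{S:main} states the results, and Section~\ref{S:back} collects the elementary tools. Section~\ref{S:discrete} contains the test on overlapping intervals and the summation lemma. The proofs are completed in Section~\ref{S:proofs}.

Throughout, $A\lesssim B$ means $A\le cB$ with $c$ depending on the exponents only, and $A\approx B$ means $A\lesssim B\lesssim A$. Quantities take values in $[0,\infty]$, with $1/\infty=0$ and $0\cdot\infty=0$. Sequences are non-negative, and $\|c_k\|_{\ell^s}$ is the $\ell^s$ quasi-norm of $\{c_k\}$.

\section{Main results}\label{S:main}

Let $0<r\le1$ and $0<p,q<\infty$, and let $u,v,w$ be weights. Define $\alpha,\beta,\gamma\in(0,\infty]$ by
\[
\frac1\alpha=\Big(\frac1r-\frac1p\Big)_+,\qquad\frac1\beta=\Big(\frac1q-1\Big)_+,\qquad\frac1\gamma=\Big(\frac1q-\frac1p\Big)_+ .
\]
Put $U(x)=\int_x^bu$ and $W(x)=\int_x^bw$. We always assume that $W$ is finite on $(a,b)$. For $a\le y<x\le b$ let
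\begin{align*}
V(y,x)&=\begin{cases}\esup_{t\in(y,x)}v(t)&\text{if }r=1,\\[2pt]
\big(\int_y^xv^{\frac1{1-r}}\big)^{\frac{1-r}r}&\text{if }r<1,\end{cases}\\
H(y,x)&=\begin{cases}\esup_{t\in(y,x)}\big(\int_t^xu\big)^{\frac1q}V(y,t)&\text{if }q\ge1,\\[2pt]
\Big(\int_y^x\big(\int_t^xu\big)^{\frac q{1-q}}u(t)V(y,t)^{\frac q{1-q}}dt\Big)^{\frac{1-q}q}&\text{if }q<1,\end{cases}\\
K(x)&=\begin{cases}\esup_{t\in(a,x)}W(t)^{-\frac1p}V(t,x)&\text{if }p\le r,\\[2pt]
\Big(\int_a^xW(t)^{-\frac p{p-r}}w(t)V(t,x)^{\frac{pr}{p-r}}dt\Big)^{\frac{p-r}{pr}}&\text{if }r<p,\end{cases}
\end{align*}
and $K(a)=0$. Set
\begin{gather*}
C_1=\esup_{x\in(a,b)}W(x)^{-\frac1p}\esup_{t\in(x,b)}U(t)^{\frac1q}V(x,t),\\
C_2=\sup_{x\in(a,b)}W(x)^{-\frac1p}H(x,b),\qquad C_3=\sup_{x\in(a,b)}U(x)^{\frac1q}K(x).
\end{gather*}
When $q<p$, so that $\gamma=\frac{pq}{p-q}$, set also
\begin{align*}
C_4&=\bigg(\int_a^bU(x)^{\frac q{p-q}}u(x)K(x)^\gamma dx\bigg)^{\frac1\gamma},\\
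C_5&=\bigg(\int_a^bw(x)\esup_{y\in(a,x)}W(y)^{-\frac p{p-q}}H(y,x)^\gamma\,dx\bigg)^{\frac1\gamma},\\
C_6&=\bigg(\int_a^bw(x)\esup_{y\in(a,x)}W(y)^{-1}\bigg(\int_y^xU^{\frac q{p-q}}u\bigg)K(y)^\gamma\,dx\bigg)^{\frac1\gamma}.
\end{align*}
For $q\ge1$ the quantity $C_5$ is also called $C_7$. In each case below, inserting the formulas for $H$ and $K$ gives exactly the constants that carry the same names in \cite{GU}.

\begin{thm}[{\cite[Theorem~2.1]{GU}}]\label{T:main}
Under the assumptions above, the best constant $C\in[0,\infty]$ in \eqref{main} obeys the following estimates, with multiplicative constants depending only on $p,q,r$:
\begin{itemize}
\item[(i)] $C\approx C_1$ if $p\le r\le1\le q$;
\item[(ii)] $C\approx C_2$ if $p\le q<1$ and $p\le r$;
\item[(iii)] $C\approx C_1+C_3$ if $r<p\le q$ and $1\le q$;
\item[(iv)] $C\approx C_2+C_3$ if $r<p\le q<1$;
\item[(v)] $C\approx C_4+C_5$ if $q<p\le r$;
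\item[(vi)] $C\approx C_1+C_5+C_6$ if $q<p$, $q<1$ and $r<p$;
\item[(vii)] $C\approx C_1+C_6+C_7$ if $1\le q<p$.
\end{itemize}
In particular, \eqref{main} holds with a finite constant exactly when the relevant right-hand side is finite.
\end{thm}

The second theorem of \cite{GU} follows with little extra work.

\begin{thm}[{\cite[Theorem~2.3]{GU}}]\label{T:second}
If moreover $r\le q<p<1$, then $C\approx\mathcal C_5+\mathcal C_6$, where $\mathcal C_6=C_4$ and
\[
\mathcal C_5=\bigg(\int_a^bW(x)^{-\frac p{p-q}}w(x)H(x,b)^\gamma dx\bigg)^{\frac1\gamma}+W(a)^{-\frac1p}H(a,b).
\]
\end{thm}

\section{Background material and basic lemmas}\label{S:back}

Write
\[
Tf(t)=\bigg(\int_a^tf^rv\bigg)^{\frac1r},\qquad\|f\|_X=\bigg(\int_a^b\bigg(\int_a^tf\bigg)^pw(t)\,dt\bigg)^{\frac1p},
\]
so that \eqref{main} reads $\|Tf\|_{L^q(u)}\le C\|f\|_X$. Let $\mathcal F(y,x)$ consist of the $f\in\mathcal M^+$ that vanish outside $(y,x)$ and satisfy $\int f\le1$. H\"older's inequality and its converse give
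\begin{equation}\label{holder}
\sup_{\|\lambda\|_{\ell^p}\le1}\|\lambda_kc_k\|_{\ell^q}=\|c_k\|_{\ell^\gamma},\qquad
\sup_{\|\lambda\|_{\ell^p}\le1}\|\lambda_kc_k\|_{\ell^r}=\|c_k\|_{\ell^\alpha}
\end{equation}
and
\begin{equation}\label{V}
\sup_{f\in\mathcal F(y,x)}Tf(x)=V(y,x).
\end{equation}
By \eqref{V}, $V(y,x)^r\le V(y,z)^r+V(z,x)^r$ for $y<z<x$. The quantities $V(y,x)$, $H(y,x)$ and $K(x)$ are non-decreasing in $x$. By monotone convergence,
\begin{equation}\label{limit}
V(z,x)\uparrow V(y,x)\quad\text{and}\quad H(z,x)\uparrow H(y,x)\qquad\text{as }z\downarrow y .
\end{equation}

The first lemma is standard, see \cite{GHS,GP03}. Sequences indexed by a part of $\mathbb Z$ are extended by zero.

\begin{lem}\label{L:geom}
For $0<\theta,\eta<\infty$ and $0<s\le\infty$,
\[
\bigg\|2^{-\theta k}\Big(\sum_{i\le k}c_i^\eta\Big)^{\frac1\eta}\bigg\|_{\ell^s}\lesssim\|2^{-\theta k}c_k\|_{\ell^s},\qquad
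\bigg\|2^{\theta k}\Big(\sum_{i\ge k}c_i^\eta\Big)^{\frac1\eta}\bigg\|_{\ell^s}\lesssim\|2^{\theta k}c_k\|_{\ell^s}.
\]
\end{lem}

\begin{proof}
Put $e_i=2^{-\theta i}c_i$. The $k$th term on the left of the first estimate is
\[
\Big(\sum_{i\le k}\big(2^{-\theta(k-i)}e_i\big)^\eta\Big)^{\frac1\eta}\lesssim\sup_{i\le k}2^{-\theta(k-i)/2}e_i .
\]
This settles $s=\infty$. For $s<\infty$, take $s$th powers, replace the supremum by a sum, and sum over $k$. The second estimate follows by reversing the indices.
\end{proof}

\begin{defi}
Let $\omega$ be a weight such that $\Omega(x)=\int_x^b\omega$ is finite on $(a,b)$. The interval
\[
I_k=\{x\in(a,b):2^{-k}\le\Omega(x)<2^{1-k}\},\qquad k\in\mathbb Z,
\]
is non-empty exactly when $k>N$, for some $N\in\mathbb Z\cup\{-\infty\}$. A \emph{grid} for $\omega$ is any sequence $\{x_k\}_{k>N}$ with $x_k\in I_k$. If $N$ is finite, we put $x_N=a$. The \emph{standard grid} is given by $\Omega(x_k)=2^{-k}$; for it, $I_k=(x_{k-1},x_k]$.
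\end{defi}

Grids are discretizing sequences in the terminology of \cite{GU}. Every point of $(a,b)$ belongs to some grid. For any grid, the intervals $(x_{k-1},x_k]$, $k>N$, partition $(a,b)$, and $2^{-k}\le\Omega\le2^{2-k}$ on $[x_{k-1},x_k]$. Also $\int_{I_k}\omega\le2^{-k}$, with equality for $k>N+1$.

For a non-decreasing $h\in\mathcal M^+$ define
\[
[h]_{q,s;\omega}=\bigg(\int_a^b\Omega^{\frac sq-1}\omega\,h^s\bigg)^{\frac1s}\quad(0<s<\infty),\qquad[h]_{q,\infty;\omega}=\sup_{(a,b)}\Omega^{\frac1q}h .
\]
We drop $\omega$ from the notation when $\omega=u$. Note that $[h]_{q,q;\omega}=\|h\|_{L^q(\omega)}$. Note also that, on an open interval, the product of a positive continuous function and a monotone function has the same supremum and essential supremum.

The next lemma is a version of \cite[Lemma~2.7]{GUsup}.

\begin{lem}\label{L:sample}
For every grid for $\omega$, every non-decreasing $h\in\mathcal M^+$ and $0<s\le\infty$,
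\[
[h]_{q,s;\omega}\approx\|2^{-k/q}h(x_k)\|_{\ell^s}.
\]
In particular, $[h]_{q,\infty;\omega}\lesssim[h]_{q,s;\omega}$.
\end{lem}

\begin{proof}
For the upper bound, use $h\le h(x_{k+1})$ on $I_k$ and $\int_{I_k}\omega\le2^{-k}$. For the lower bound, use $h\ge h(x_k)$ on $I_{k+1}$ and $\int_{I_{k+1}}\omega=2^{-k-1}$. On both intervals $\Omega\approx2^{-k}$.
\end{proof}

The last lemma of this section puts the known criteria for discrete and continuous Hardy inequalities \cite{Be,GE,SS} into one formula. We prove it by the blocking technique, for which see \cite{GE}. Other unified treatments are given in \cite{GP21,Ka}.

\begin{lem}\label{L:hardy}
Let $U$ be finite on $(a,b)$, let $\sigma$ be a measure on $(a,b)$, and put $Sf(t)=\big(\int_{(a,t]}f^r\,d\sigma\big)^{1/r}$. Let $\rho\colon\mathcal M^+\to[0,\infty]$ be positively homogeneous and satisfy $\rho(\sup_jf_j)^p\le\sum_j\rho(f_j)^p$ for all sequences $\{f_j\}$. Define
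\[
h(t)=\sup_{\rho(f)\le1}Sf(t),\qquad M=\sup_{\rho(f)\le1}\|Sf\|_{L^q(u)}.
\]
Then $[h]_{q,\gamma}\lesssim M$. If $\rho=\|\cdot\|_{L^p(\tau)}$ for a measure $\tau$, then $[h]_{q,\gamma}\approx M$.
\end{lem}

\begin{proof}
Fix a grid $\{t_j\}$ for $u$. By Lemma~\ref{L:sample},
\[
[h]_{q,\gamma}\approx\|2^{-j/q}h(t_j)\|_{\ell^\gamma},\qquad\|Sf\|_{L^q(u)}\approx\|2^{-j/q}Sf(t_j)\|_{\ell^q}.
\]
If $\rho(f_j)\le1$ for all $j$ and $\|\lambda\|_{\ell^p}\le1$, then $f=\sup_j\lambda_jf_j$ has $\rho(f)\le1$. Hence $\|\lambda_j2^{-j/q}Sf_j(t_j)\|_{\ell^q}\lesssim M$. Take the supremum over each $f_j$ and then over $\lambda$. By \eqref{holder} this gives $[h]_{q,\gamma}\lesssim M$.

Now let $\rho=\|\cdot\|_{L^p(\tau)}$, $[h]_{q,\gamma}<\infty$ and $\rho(f)\le1$. Put $f_j=f\chi_{(t_{j-1},t_j]}$. Then $Sf(t_j)^r=\sum_{i\le j}Sf_i(t_i)^r$ and $\sum_j\rho(f_j)^p\le1$. Lemma~\ref{L:geom} and \eqref{holder} give
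\[
\|Sf\|_{L^q(u)}\lesssim\|2^{-j/q}Sf_j(t_j)\|_{\ell^q}\le\|2^{-j/q}h(t_j)\rho(f_j)\|_{\ell^q}\lesssim[h]_{q,\gamma}.\qedhere
\]
\end{proof}

Suppose that $U$ is finite on $(a,b)$. Then $H(y,x)$ is $[V(y,\cdot)]_{q,\beta}$, computed on the interval $(y,x)$ in place of $(a,b)$. Apply Lemma~\ref{L:hardy} on that interval with $p=1$, $d\tau=dt$ and $d\sigma=v\,dt$. In view of \eqref{V}, the result is
\begin{equation}\label{H}
H(y,x)\approx\sup_{f\in\mathcal F(y,x)}\bigg(\int_y^x(Tf)^qu\bigg)^{\frac1q},\qquad a\le y<x\le b.
\end{equation}

\section{Discrete characterization and auxiliary results}\label{S:discrete}

We begin with the simplest test:
\begin{equation}\label{C1}
C_1=\sup_{a<x<t<b}W(x)^{-\frac1p}V(x,t)U(t)^{\frac1q}\le C .
\end{equation}
The equality holds by continuity and monotonicity if $U$ is finite on $(a,b)$, and otherwise both of its sides are infinite. The inequality follows from \eqref{V}, since $f\in\mathcal F(x,t)$ satisfies $\|f\|_X\le W(x)^{1/p}$ and $\|Tf\|_{L^q(u)}\ge U(t)^{1/q}\,Tf(t)$.

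\emph{In the rest of this section we assume that $C_1<\infty$.} In particular, $U$ is finite on $(a,b)$. From now on grids, $I_k$ and $N$ refer to the weight $w$, and indices run over $k>N$. Given a grid, put
\[
d_k=2^{k/p}V(x_{k-1},x_k),\qquad\kappa(t)=\big\|d_k\chi_{[x_k,b)}(t)\big\|_{\ell^\alpha},
\]
and
\[
A=[\kappa]_{q,\gamma},\qquad B_m=\big\|2^{k/p}H(x_{k-1},x_{k-1+m})\big\|_{\ell^\gamma}\quad(m=1,2,\dots).
\]
By \eqref{C1} and \eqref{limit},
\begin{equation}\label{dk}
d_kU(x_k)^{1/q}\lesssim C_1,
\end{equation}
so every $d_k$ is finite.

The equivalence $C\approx A+B_1$ is a form of \cite[Theorem~4.5]{GU}. What we add to it is the bound for $B_m$ with $m>1$.

\begin{thm}\label{T:discrete}
For every grid and every $m\ge1$,
\[
C\lesssim A+B_1,\qquad A\lesssim C,\qquad B_m\lesssim m^{1/q}\,C .
\]
Moreover, $\kappa(t)\lesssim\sup_{\|f\|_X\le1}Tf(t)$ for all $t\in(a,b)$.
\end{thm}

\begin{proof}
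Put $S\lambda(t)=\big(\sum_{x_k\le t}\lambda_k^rd_k^r\big)^{1/r}$. By \eqref{holder}, and by Lemma~\ref{L:hardy} with $\tau=\sum\delta_{x_k}$ and $\sigma=\sum d_k^r\delta_{x_k}$,
\begin{equation}\label{A}
\kappa(t)=\sup_{\|\lambda\|_{\ell^p}\le1}S\lambda(t),\qquad A\approx\sup_{\|\lambda\|_{\ell^p}\le1}\|S\lambda\|_{L^q(u)}.
\end{equation}

Let $\|f\|_X\le1$ and $\lambda_k=2^{-k/p}\int_{x_{k-1}}^{x_k}f$. Then $\|\lambda\|_{\ell^p}\lesssim1$ by Lemma~\ref{L:sample}. By \eqref{V},
\[
Tf(t)^r\le S\lambda(t)^r+\int_{x_{k-1}}^tf^rv,\qquad t\in(x_{k-1},x_k).
\]
Hence \eqref{H}, \eqref{A} and \eqref{holder} give
\[
\|Tf\|_{L^q(u)}\lesssim\|S\lambda\|_{L^q(u)}+\|\lambda_k2^{k/p}H(x_{k-1},x_k)\|_{\ell^q}\lesssim A+B_1 .
\]

For the other estimates we use one family of test functions. If $\|\lambda\|_{\ell^p}\le1$ and $f_k\in\mathcal F(x_{k-1},b)$, then
\begin{equation}\label{test}
f=\sum_k2^{k/p}\lambda_kf_k\quad\text{satisfies}\quad\|f\|_X\lesssim1 .
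\end{equation}
Indeed, $\int_a^{x_k}f\le\sum_{i\le k}2^{i/p}\lambda_i$, and Lemmas~\ref{L:sample} and~\ref{L:geom} apply. The supports of the $f_k$ may overlap.

First choose $f_k\in\mathcal F(x_{k-1},x_k)$ with $Tf_k(x_k)\ge\frac12V(x_{k-1},x_k)$. Then $Tf\ge\frac12S\lambda$. By \eqref{A}, this proves both $A\lesssim C$ and the bound for $\kappa$.

Next let $f_k\in\mathcal F(x_{k-1},x_{k-1+m})$ be arbitrary. No point lies in more than $m$ of the intervals $E_k=(x_{k-1},x_{k-1+m})$, so
\[
\sum_k\lambda_k^q\,2^{kq/p}\int_{E_k}(Tf_k)^qu\le\sum_k\int_{E_k}(Tf)^qu\le m\|Tf\|_{L^q(u)}^q\lesssim mC^q .
\]
Take the supremum over each $f_k$ using \eqref{H}, and then over $\lambda$ using \eqref{holder}. This gives $B_m^q\lesssim mC^q$.
\end{proof}

We next compare $\kappa$ with $K$.

\begin{lem}\label{L:K}
{\rm(i)} For every grid, $K(x_k)\lesssim\kappa(x_k)$.

{\rm(ii)} For the standard grid, $A\lesssim C_1+[\widetilde K]_{q,\gamma}$, where $\widetilde K=\sum_kK(x_k)\chi_{[x_k,x_{k+1})}$.
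\end{lem}

\begin{proof}
Let $d\nu=W^{-1}w\,dt$. Whether $\alpha$ is finite or not, $K(x_k)$ is the $L^\alpha(\nu)$ quasi-norm of $g(t)=W(t)^{-1/p}V(t,x_k)$ over $(a,x_k)$.

(i) For $i\le k$, the interval $(x_{i-1},x_i)$ has $\nu$-measure at most $\log4$, and on it
\[
g\le2^{i/p}\Big(\sum_{j=i}^kV(x_{j-1},x_j)^r\Big)^{\frac1r}.
\]
Now apply the second estimate of Lemma~\ref{L:geom} with $s=\alpha$.

(ii) For $N+2<i\le k$ we have $\nu(I_{i-1})=\log2$ and $g\gtrsim d_i$ on $I_{i-1}$. So the $\ell^\alpha$ quasi-norm of these $d_i$ is $\lesssim K(x_k)$. It follows that
\[
\kappa\lesssim\widetilde K+d_{N+1}\chi_{[x_{N+1},b)}+d_{N+2}\chi_{[x_{N+2},b)},
\]
where the last two terms are absent if $N=-\infty$. Since $[\chi_{[x,b)}]_{q,\gamma}\approx U(x)^{1/q}$, the claim follows from \eqref{dk}.
\end{proof}

The following lemma takes the place of the anti-discretization. It needs no rule for splitting $\Phi(y,x)$ at an intermediate point.

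\begin{lem}\label{L:average}
Let $\Phi(y,x)\in[0,\infty]$, $a\le y<x<b$, be measurable in $y$ and non-decreasing in $x$. Suppose that $\Phi(y,x)\le\liminf_{z\downarrow y}\Phi(z,x)$, and put
\[
J(\Phi)=\int_a^bw(x)\esup_{y\in(a,x)}\frac{\Phi(y,x)}{W(y)}\,dx .
\]
Then the standard grid satisfies
\begin{equation}\label{J-lower}
\sum_k\Phi(x_{k-1},x_k)\le4J(\Phi).
\end{equation}
Moreover, with the supremum taken over all grids $\{y_k\}$,
\begin{equation}\label{J-upper}
J(\Phi)\le\sum_{m=1}^\infty2^{1-m}\sup_{\{y_k\}}\sum_k\Phi(y_k,y_{k+m}).
\end{equation}
\end{lem}

\begin{proof}
For $x\in I_{k+1}$, letting $y\downarrow x_{k-1}$ shows that the essential supremum in $J(\Phi)$ is at least $2^{k-1}\Phi(x_{k-1},x_k)$. As $\int_{I_{k+1}}w=2^{-k-1}$, we obtain \eqref{J-lower}.

For $k\le n$ let $M_{k,n}=\sup\{\Phi(y,z):y\in I_k,\ z\in I_n,\ y<z\}$. For $x\in I_n$ the essential supremum is at most $\sum_{k\le n}2^kM_{k,n}$, and $\int_{I_n}w\le2^{-n}$. Thus
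\[
J(\Phi)\le\sum_n\sum_{k\le n}2^{k-n}M_{k,n}=\sum_{m=1}^\infty2^{1-m}\sum_kM_{k,k+m-1}.
\]
Fix $m$, and for each $k$ choose any $y_k\in I_k$ and $z_k\in I_{k+m-1}$ with $y_k<z_k$. Then $\{y_k\}$ is a grid and $z_k<y_{k+m}$, so $\sum_k\Phi(y_k,z_k)\le\sum_k\Phi(y_k,y_{k+m})$. The pairs $(y_k,z_k)$ are chosen independently, so the supremum of the left-hand side is $\sum_kM_{k,k+m-1}$. This proves \eqref{J-upper}.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We shall show that
\begin{alignat}{2}
C&\approx C_1+C_2+C_3&\qquad&\text{if }p\le q,\label{R1}\\
C&\approx C_1+C_5+C_6&&\text{if }q<p,\label{R2}\\
C&\approx C_1+C_4+C_5&&\text{if }q<p\le1.\label{R3}
\end{alignat}
By \eqref{C1} we have $C_1\le C$, so in proving these we may assume that $C_1<\infty$.

Observe that $[K]_{q,\gamma}$ equals $C_3$ if $p\le q$ and $C_4$ if $q<p$. In the latter case the functions
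\[
\Phi_H(y,x)=W(y)^{-\frac\gamma p}H(y,x)^\gamma,\qquad\Phi_K(y,x)=K(y)^\gamma\int_y^xU^{\frac\gamma q-1}u
\]
satisfy the hypotheses of Lemma~\ref{L:average}, by \eqref{limit} and the monotonicity of $K$. Furthermore $J(\Phi_H)=C_5^\gamma$ and $J(\Phi_K)=C_6^\gamma$.

\smallskip
\emph{Sufficiency.} For the standard grid, Theorem~\ref{T:discrete} and Lemma~\ref{L:K}(ii) give
\begin{equation}\label{upper}
C\lesssim C_1+[\widetilde K]_{q,\gamma}+B_1\le C_1+[K]_{q,\gamma}+B_1 .
\end{equation}
If $p\le q$, then $B_1\lesssim C_2$. Indeed, $2^{k/p}H(y,x_k)\lesssim W(y)^{-1/p}H(y,b)\le C_2$ for $y\in(x_{k-1},x_k)$, and we may let $y\downarrow x_{k-1}$. If $q<p$, then \eqref{J-lower} gives
\[
B_1^\gamma\approx\sum_k\Phi_H(x_{k-1},x_k)\le4C_5^\gamma,\qquad[\widetilde K]_{q,\gamma}^\gamma=\sum_k\Phi_K(x_k,x_{k+1})\le4C_6^\gamma .
\]
This proves the upper bounds for $C$ in \eqref{R1}--\eqref{R3}.

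\smallskip
\emph{Necessity for $p\le q$.} Since $\|f\|_X\le W(x)^{1/p}$ for $f\in\mathcal F(x,b)$, formula \eqref{H} gives $C_2\lesssim C$. Given $x\in(a,b)$, take a grid that contains $x$. By Lemma~\ref{L:K}(i) and Theorem~\ref{T:discrete},
\[
U(x)^{1/q}K(x)\lesssim U(x)^{1/q}\kappa(x)\le A\lesssim C .
\]
Hence $C_3\lesssim C$, and \eqref{R1} is proved.

\smallskip
\emph{Necessity for $q<p$.} Let $\{x_k\}$ be any grid. By Theorem~\ref{T:discrete}, Lemma~\ref{L:K}(i) and the monotonicity of $\kappa$,
\begin{align*}
\sum_k\Phi_H(x_k,x_{k+m})&\le B_m^\gamma\lesssim m^{\gamma/q}C^\gamma,\\
\sum_k\Phi_K(x_k,x_{k+m})&\lesssim\sum_k\int_{x_k}^{x_{k+m}}U^{\frac\gamma q-1}u\,\kappa^\gamma\le mA^\gamma\lesssim mC^\gamma .
\end{align*}
The constants depend neither on the grid nor on $m$. Therefore \eqref{J-upper} yields
\begin{equation}\label{key}
C_5^\gamma+C_6^\gamma\lesssim C^\gamma\sum_{m=1}^\infty2^{-m}\big(m^{\gamma/q}+m\big)\lesssim C^\gamma,
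\end{equation}
which proves \eqref{R2}.

Suppose in addition that $p\le1$. Then $\|\sup_jf_j\|_X^p\le\|\sum_jf_j\|_X^p\le\sum_j\|f_j\|_X^p$. So Lemma~\ref{L:hardy} applies with $\rho=\|\cdot\|_X$ and $S=T$, and gives $[h]_{q,\gamma}\lesssim C$ for $h(x)=\sup_{\|f\|_X\le1}Tf(x)$. Taking again a grid through $x$, we find $K(x)\lesssim\kappa(x)\lesssim h(x)$. Thus $C_4=[K]_{q,\gamma}\lesssim C$, which proves \eqref{R3}.

\smallskip
\emph{The seven cases.} If $U$ is infinite at some point of $(a,b)$, then $C$, $C_1$, $C_2$ and (for $q<p$) $C_4$ are all infinite, and the theorem holds. Let $U$ be finite on $(a,b)$. By Lemma~\ref{L:sample} on the intervals $(x,b)$ we have $C_1\lesssim C_2$, and $C_1=C_2$ if $q\ge1$. If $p\le r$, then $C_1=C_3$ by \eqref{C1}. So \eqref{R1} gives (i)--(iv). In case (v) we have $C_1=C_3=[K]_{q,\infty}\lesssim C_4$ by Lemma~\ref{L:sample}, and \eqref{R3} applies. Cases (vi) and (vii) are contained in \eqref{R2}.
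\end{proof}

\begin{rem}
In \cite{GU} the upper bound for $C_5$ is derived in case (v), with the help of $p\le1$. It is then quoted in case (vi), where $p>1$ is allowed. Estimate \eqref{key} covers all $p>q$ directly.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{T:second}]
As before, we may assume that $U$ is finite on $(a,b)$. Take the standard grid and put $D=\|2^{k/p}H(x_{k-1},b)\|_{\ell^\gamma}$. The part of the integral in $\mathcal C_5$ that is taken over $I_k$ is $\lesssim2^{k\gamma/p}H(x_{k-1},b)^\gamma$, and for $k>N+1$ it is $\gtrsim2^{k\gamma/p}H(x_k,b)^\gamma$. The second summand of $\mathcal C_5$ vanishes if $N=-\infty$. Otherwise it is comparable to the sum of the first two terms of the sequence defining $D$. Hence $\mathcal C_5\approx D$.

Since $C_1\lesssim C_2\lesssim D$ and $C_1\le C$, we may assume that $C_1<\infty$. As $B_1\le D$, estimate \eqref{upper} gives $C\lesssim D+C_4$. By \eqref{R3}, $C_4\lesssim C$. It remains to show that $D\lesssim C$.

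If $g=\sum_kg_k$ and the $g_k$ have disjoint supports, then $(Tg)^r=\sum_k(Tg_k)^r$. Because $q/r\ge1$, superadditivity of $t^{q/r}$ and the triangle inequality in $L^{q/r}(u)$ give
\begin{equation}\label{disjoint}
\sum_k\|Tg_k\|_{L^q(u)}^q\le\|Tg\|_{L^q(u)}^q\le\Big(\sum_k\|Tg_k\|_{L^q(u)}^r\Big)^{\frac qr}.
\end{equation}
Let $c_k=\sup\{\|Tf\|_{L^q(u)}:f\in\mathcal F(x_{k-1},x_k)\}$. The second inequality in \eqref{disjoint}, together with \eqref{H}, shows that $H(x_{k-1},b)\lesssim(\sum_{i\ge k}c_i^r)^{1/r}$. So $D\lesssim\|2^{k/p}c_k\|_{\ell^\gamma}$ by Lemma~\ref{L:geom}. The first inequality in \eqref{disjoint}, applied to the functions \eqref{test} with $f_k\in\mathcal F(x_{k-1},x_k)$, gives $\|\lambda_k2^{k/p}c_k\|_{\ell^q}\lesssim C$ whenever $\|\lambda\|_{\ell^p}\le1$. By \eqref{holder}, $D\lesssim C$.
\end{proof}

\end{document}
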